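\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cala}{{\cal A}}
\newcommand{\cald}{{\cal D}}
\newcommand{\cale}{{\cal E}}
\newcommand{\calk}{{\cal K}}
\newcommand{\calm}{{\cal M}}
\newcommand{\calr}{{\cal R}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vth}{\vartheta}
\newcommand{\vep}{\varepsilon}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}
\newcommand{\head}[1]{\medskip{\bf #1: }}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\huge When is maximum likelihood efficient?\\[2mm] A converse to the H\'ajek--Le Cam theorems}

\vskip1cm
{\small
{\bf Abstract: }
We consider limit experiments which are translation invariant and stable. Limits of local models for iid observations have these properties at almost every parameter value, and so have the usual limits in change point and cusp problems. Let the parameter be real, and let the likelihood be bounded, almost everywhere continuous and vanishing at infinity. We prove that a maximum likelihood estimator is efficient for one loss $|x|^q$, $q>1$, if and only if the experiment is mixed normal or mixed uniform. The same condition is necessary and sufficient for the existence of an estimator which is efficient for two different convex power losses. A convolution theorem holds only in Gaussian and exponential shift experiments. In arbitrary dimension, for locally bounded log-likelihoods, efficiency of maximum likelihood under squared loss characterizes mixed normality, and the convolution theorem characterizes normality. No differentiability is assumed.

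\vskip0.2cm
{\bf Key words: } limit experiments, non-regular models, maximum likelihood estimators, Bayes estimators, convolution theorem, local asymptotic minimax bound.

\vskip0.2cm
{\bf MSC: \quad 62 F 12 , 62 B 15 , 62 E 10}
}

\vskip1cm
We consider the question of how far the classical efficiency theory extends beyond regular models. Under local asymptotic normality (LAN), this theory has three parts. Maximum likelihood is efficient in the limit experiment. One estimator attains the local asymptotic minimax bound for all bowl-shaped loss functions at once. Every regular estimator has a limit law which is a convolution of the optimal one with some noise. See H\'ajek [H~70], [H~72] and Le Cam [L~72]. The first two statements remain true under local asymptotic mixed normality (LAMN), and the third holds there in a conditional form (Jeganathan [J~82]). We prove that each of these statements has a converse.

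All three fail in the limit experiment with likelihood ratios $u\to e^{W_u-|u|/2}$, where $W$ is two-sided Brownian motion. Ibragimov and Khasminskii [IH~81] obtained this experiment from a discontinuous signal in white noise, and H\"opfner and Kutoyants [HK~10] from a discontinuous periodic signal in a diffusion. The maximum likelihood estimator (MLE) has variance $26$, against $16\,\zeta(3)$ for the Bayes estimator [RS~95]. H\"opfner and Kutoyants prove a minimax bound for squared loss. They point out that the experiment offers neither a convolution theorem nor a way to relate the bounds for different losses. The comparison of MLE and Bayes estimator has been carried out, by simulation, for Poisson and compound Poisson limits ([D~10], [DN~11]) and for fractional Brownian limits ([KKNH~17], [DKKN~18]). The outcome is similar in each case. To our knowledge, there has been no theorem saying that it must be so, or listing the exceptions.

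We use only two structural properties of the limit experiment, translation invariance and stability, which go back to Le Cam [L~73] and Strasser [S~85b]; see also Janssen [Ja~86]. For a real parameter, and under a mild condition on the paths of the likelihood, the result is as follows.
\begin{center}
\begin{tabular}{l|l}
property & holds exactly in these experiments\\ \hline
an MLE is efficient for some loss $|x|^q$, $q>1$ & mixed normal, mixed uniform\\
one estimator is efficient for $|x|^p$ and $|x|^q$, $1\le p<q$ & mixed normal, mixed uniform\\
a convolution theorem holds & Gaussian shift, exponential shift
\end{tabular}
\end{center}
Uniform and exponential limits are excluded when local alternatives are contiguous. Then LAMN is necessary for each of the first two properties, and LAN for the third. The results on maximum likelihood and on the convolution theorem have versions in every dimension.

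The idea is that stability turns an almost sure property of the posterior density into a property of all products of translates and dilates of one function $f$. If $f$ is neither monotone nor log-concave, some of these products are close to a law on two points, for which the mode and the various Bayes estimates are all different. If $f$ is log-concave and not monotone, some of them are close to a normal law. There a version of Pearson's rule for mean, median and mode (see Haldane [Ha~42]) forces $(\log f)'''=0$. In several dimensions we use the Brouwer degree, in the spirit of the fixed point proofs that Chebyshev sets are convex, and then a Monge--Amp\`ere equation. Such equations have served before to characterize exponential families, see [KM~06].

There are related characterizations for finite samples. Ferguson [F~62], following Dynkin, determines the location families which are one-parameter exponential families. Rukhin [R~78] studies Bayes estimators of location which do not depend on the symmetric loss function. Letac, Mattner and Piccioni [LMP~18] characterize the normal law by the medians of its exponential tilts. On the asymptotic side, Ghosal, Ghosh and Samanta [GGS~95] show that a centred posterior converges to a non-random limit exactly when the limiting posterior is a random translate of a fixed density. Our proof of the converse to the convolution theorem determines the possible densities.

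Section 1 states the statistical results. Section 2 reduces them to questions about a single function. These are solved in section 3 on the line and in section 4 in several dimensions; the main results there are theorems 3.1 and 4.1. Section 5 completes the proofs.

\section*{1~ Statement of the statistical results}

Let $\cale=\{P_u:u\in\bbr^d\}$ be an experiment. Its Hellinger transforms are
$$
H(u_1,\ldots,u_k)\;=\;\int\prod_{j=1}^k(dP_{u_j})^{z_j}\;,\qquad z_j>0\;,\quad \sum_j z_j=1\;.
$$
They multiply under products of experiments. Equivalence $\sim$ and weak convergence of experiments amount to equality and convergence of these transforms, and equivalent experiments have likelihood ratio processes with the same finite dimensional laws [S~85a]. Throughout we assume
$$
\begin{array}{l}
\mbox{$u\to P_u$ is one-to-one and continuous in total variation,}\\
\mbox{and $\{P_{v+u}:u\in\bbr^d\}\sim\cale$ for every $v\in\bbr^d$;}
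\end{array}
\leqno{(H1)}
$$
$$
\mbox{for some $\al>0$ and all $n\ge1$,}\quad \{P_u^{\otimes n}:u\in\bbr^d\}\;\sim\;\{P_{n^{1/\al}u}:u\in\bbr^d\}\;.
\leqno{(H2)}
$$
These conditions come from the passage to the limit itself. The following is a version of the results of [L~73] and [S~85b]; we include the short proof in 5.1.

\head{1.1 Proposition} Let $\{Q_\vth:\vth\in\Theta\}$, $\Theta\subset\bbr^d$ open, be continuous in total variation, and let $0<\delta_n\to0$. Assume for every $\vth$ that the Hellinger transforms of the local models $\{Q^{\otimes n}_{\vth+\delta_nu}\}$ converge, locally uniformly in $u_1,\ldots,u_k$, to those of an experiment $\cale^\vth$ with one-to-one parametrization. Then $\cale^\vth$ satisfies $(H1)$ and $(H2)$ for Lebesgue almost all $\vth$.

By $(H1)$ the $P_u$ have jointly measurable densities $L_u$ with respect to some probability $\mu$. We write
$$
Z(u)=L_u/L_0 \quad\mbox{(under $P_0$)}\;,\qquad\qquad \pi(u)=L_u\Big/\int L_v\,dv
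$$
for the likelihood ratio and for the posterior density under the flat prior. The latter is well defined by lemma 2.1.

Let $\cald$ be the class of bounded functions $f:\bbr^d\to[0,\infty)$ which are continuous almost everywhere and tend to $0$ at infinity. We identify functions which agree almost everywhere. In $\cald$ we always use the upper semicontinuous version, for which $f(y)$ is the infimum of $\esssup_Of$ over the neighbourhoods $O$ of $y$. Our conditions on paths are
$$
\pi\in\cald\quad\mbox{$P_0$--almost surely;} \leqno{(H3)}
$$
$$
\log\pi\mbox{ is locally bounded}\quad\mbox{$P_0$--almost surely.} \leqno{(H4)}
$$
Condition $(H3)$ holds if $Z$ has continuous or c\`adl\`ag paths vanishing at infinity, which is the setting for maximum likelihood in [IH~81]. Under $(H3)$, an {\em MLE} is any estimator which is a maximum point of $\pi$, almost surely under every $P_u$.

Estimators may be randomized. A loss function is {\em bowl-shaped} if $\ell(x)=w(|x|)$, where $w\ge0$ is nondecreasing and has a polynomial majorant. Put $\ell_p(x)=|x|^p$. An estimator is {\em efficient for $\ell$} if it attains
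$$
\calr(\ell)\;=\;\inf_T\,\sup_u\,E_u\,\ell(T-u)\;.
$$
This number is the local asymptotic minimax bound for models converging to $\cale$. An estimator $T$ is {\em regular} if its error law ${\cal L}(T-u\mid P_u)$ does not depend on $u$. We say that $\cale$ {\em admits a convolution theorem} if some regular estimator has an error law $\nu_0$ such that the error law of every regular estimator has the form $\nu_0*\nu$.

\head{1.2 Definition} $\cale$ is {\em mixed normal} if under $P_0$
$$
Z(u)\;=\;\exp\{u^\top\Delta-\tfrac12u^\top Ju\}\;,
$$
where $J$ is a random positive definite matrix and $\Delta$ has law ${\cal N}(0,J)$ given $J$. It is a {\em Gaussian shift} if $J$ is not random. For $d=1$, $\cale$ is {\em mixed uniform} if $Z(u)=1_{\{|u-X|\le V\}}$, where $V>0$ is random and $X$ is uniform on $[-V,V]$ given $V$. It is an {\em exponential shift} if it is equivalent to observing $u+c\,\xi$, with $c\ne0$ and $\xi$ standard exponential.

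Our main result is the following.

\head{1.3 Theorem} Let $d=1$, and assume $(H1)$--$(H3)$. The following assertions are equivalent:

i)~ for some $q>1$, some MLE is efficient for $\ell_q$;\\
ii)~ for some $1\le p<q$, some estimator is efficient for both $\ell_p$ and $\ell_q$;\\
iii)~ some estimator is efficient for all bowl-shaped loss functions;\\
iv)~ $\cale$ is mixed normal or mixed uniform.

The next result needs no condition on paths.

\head{1.4 Theorem} Let $d=1$, and assume $(H1)$ and $(H2)$. Then $\cale$ admits a convolution theorem if and only if it is a Gaussian shift or an exponential shift.

\head{1.5 Theorem} Let $d\ge1$, and assume $(H1)$--$(H4)$.

a)~ The following are equivalent: some MLE is efficient for squared loss; some estimator is efficient for all bowl-shaped loss functions; $\cale$ is mixed normal.

b)~ $\cale$ admits a convolution theorem if and only if it is a Gaussian shift.

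These theorems are proved in 5.2--5.4. Now consider any sequence of local models $\{Q^n_{\vth+\delta_nu}\}$ converging to $\cale$; the observations need not be independent. For an estimator sequence $(T_n)$ put
$$
r_p\;=\;\lim_{C\uparrow\infty}\;\limsup_{n\to\infty}\;\sup_{|u|\le C}\;E_{\vth+\delta_nu}\left|\delta_n^{-1}(T_n-\vth)-u\right|^p\;.
$$

\head{1.6 Corollary} Let $d=1$, assume $(H1)$--$(H3)$, and let $\cale$ be neither mixed normal nor mixed uniform.

a)~ For $1\le p<q$ there is $\gamma=\gamma(\cale,p,q)>0$ such that every estimator sequence satisfies
$$
r_p+r_q\;\ge\;\calr(\ell_p)+\calr(\ell_q)+\gamma\;.
$$

b)~ Suppose that $\pi$ has almost surely a unique maximum point, and that the rescaled errors of the MLE sequence at $\vth$ converge in law to it. Then this sequence has $r_q>\calr(\ell_q)$ for every $q>1$.

\head{1.7 Remark} The corollary applies to the periodic diffusion model of [HK~10], where $\al=1$. It applies to the cusp limits $Z(u)=\exp\{W^H_u-\frac12|u|^{2H}\}$ for all $0<H<1$, where $\al=2H$. It also applies to the change point limits whose log-likelihood is a two-sided L\'evy process, such as those of [D~10] and [DN~11]; see [GKN~18] for this class. In each case it is enough to notice that the paths of $\log Z$ are finite and are not parabolas.

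\head{1.8 Remark} For $d=1$ we shall see that $E_0Z(u)^{1/2}=e^{-c|u|^\al}$. Hence there are at most two exceptional experiments for given $\al$ and $c$. In the mixed normal case $Ee^{-u^2J/8}=e^{-c|u|^\al}$, so $J$ is constant if $\al=2$ and positive $\frac\al2$--stable if $\al<2$. In the mixed uniform case $E(1-\frac{|u|}{2V})^+=e^{-c|u|^\al}$, which determines the law of $V$ and requires $\al\le1$. The location model with uniform errors gives $\al=1$.

Theorem 1.3 does not cover unbounded likelihoods. Theorem 1.5 does not cover likelihoods with zeros, or coordinates with different rates.

\section*{2~ Posterior densities in stable experiments}

In this section $d\ge1$, and $(H1)$+$(H2)$ hold. The function $h(u)=-\log E_0Z(u)^{1/2}$ is continuous with values in $[0,\infty]$, and vanishes only at $0$. By $(H2)$ we have $h(su)=s^\al h(u)$ for rational $s^\al$, and hence for all $s>0$. Thus
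\begin{equation}\label{hell}
c_1|u|^\al\;\le\;h(u)\;\le\;c_2|u|^\al\;,\qquad E_0\big(Z(u)^{1/2}-Z(v)^{1/2}\big)^2\;\le\;2\,h(u-v)
\end{equation}
with $c_1,c_2\in(0,\infty)$. Also $h(-u)=h(u)$ by $(H1)$, and the triangle inequality for the Hellinger distance gives $\al\le2$.

The first two lemmas are standard in substance; compare [GS~51], [IH~81, section I.5] and [HK~10, 5.9]. We write $X$ for the posterior mean and $\bar\pi=\pi(X+\cdot)$ for the centred posterior density.

\head{2.1 Lemma} a)~ We have $0<\int Z(u)\,du<\infty$ almost surely, and $E_0\int|u|^q\pi(u)\,du<\infty$ for all $q>0$.

b)~ The law of $\pi(v+\cdot)$ under $P_v$ does not depend on $v$. Under $P_0$, the conditional law of $-X$ given $\bar\pi$ has density $\bar\pi$.

{\bf Proof: } a)~ Let $C_k$ be the unit cube at $k\in\mathbb{Z}^d$. Divide it into $m^d$ equal cubes. On each of them use $Z(u)\le2Z(v)+2(Z(u)^{1/2}-Z(v)^{1/2})^2$, where $v$ is a corner. By (\ref{hell}),
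$$
E_0\Big(\int_{C_k}Z\Big)^{1/2}\;\le\;C\big(m^{d/2}e^{-c|k|^\al}+m^{-\al/2}\big)\;.
$$
For $m=\lceil e^{c|k|^\al/d}\rceil$ this is at most $C'e^{-c'|k|^\al}$. Hence $\int Z<\infty$. If $B$ is the cube of volume $2\delta$ centred at $0$, then
$$
P_0\Big(\int Z<\delta\Big)\;\le\;\frac1\delta\int_BE_0|Z(u)-1|\,du\;\le\;C\delta^{\al/(2d)}\;.
$$
Hence $\int Z>0$. Finally $\int_{C_k}\pi\le1_{\{\int Z<\delta\}}+(\delta^{-1}\int_{C_k}Z)^{1/2}$. The choice $\delta=e^{-c'|k|^\al}$ gives $E_0\int_{C_k}\pi\le C''e^{-c''|k|^\al}$.

b)~ The law in $L^1$ of a measurable process is determined by its finite dimensional laws, so the first assertion follows from $(H1)$. For measurable $\phi\ge0$ it implies
$$
E_0\,\phi(\bar\pi,-X)\;=\;\int E_u\big[1_{C_0}(X)\,\phi(\bar\pi,u-X)\big]\,du\;=\;\int1_{C_0}(X)\int\phi(\bar\pi,u-X)\,L_u\,du\;d\mu\;.
$$
Since $L_u=\bar\pi(u-X)\int L_v\,dv$, the last expression does not change when $\phi(\bar\pi,\cdot)$ is replaced by the constant $\int\phi(\bar\pi,v)\bar\pi(v)\,dv$. This is the second assertion.\halmos

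The posterior risk of a decision $t$ is the convolution $(\ell*\pi)(t)$.

\head{2.2 Lemma} Let $\ell\ge0$ be bowl-shaped, or bounded and continuous. Then
$$
\calr(\ell)\;=\;E_0\,\inf_t\,(\ell*\pi)(t)\;<\;\infty\;.
$$
Under $(H3)$, the maximal risk of any MLE is at least $E_0\min\{(\ell*\pi)(t):\pi(t)=\max\pi\}$.

{\bf Proof: } By 2.1, an estimator $T=X+t(\bar\pi)$ has the constant risk $E_0(\ell*\pi)(T)$. Since $\ell*\bar\pi$ is continuous, we can choose $t(\bar\pi)$ measurably, among rational points, within $\vep$ of the optimum. This proves the upper bound.

Let $B_C$ be the ball of radius $C$. For any $T$ and $r<C$, Fubini's theorem gives
\begin{eqnarray*}
\int_{B_C}E_v\,\ell(T-v)\,dv&\ge&\int_{B_{C-r}}E_u\Big[\int_{|v-u|\le r}\ell(T-v)\,\pi(v)\,dv\Big]du\\
&\ge&|B_{C-r}|\;\;E_0\,\inf_t\int_{B_r}\ell(t-v)\,\pi(v)\,dv\;.
\end{eqnarray*}
Divide by $|B_C|$, and let first $C$ and then $r$ tend to $\infty$. The last infimum increases to $\inf(\ell*\pi)$. For bounded $\ell$ the convergence is uniform in $t$. For bowl-shaped $\ell$ we have an increasing family of continuous $[0,\infty]$--valued functions on the compact space $\bbr^d\cup\{\infty\}$. If $T$ is an MLE, the same argument applies with $t$ restricted to the compact set of maximum points of $\pi$.\halmos

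\head{2.3 Lemma} Let $\cala$ be a translation invariant Borel set of probability densities with $P_0(\pi\in\cala)=1$. Fix $y_1,\ldots,y_n\in\bbr^d$, and $s_1,\ldots,s_n>0$ such that the $s_i^\al$ are rational with sum $1$. Let $\pi_1,\ldots,\pi_n$ be independent copies of $\pi$ under $P_0$. Then almost surely the function $u\to\prod_i\pi_i(y_i+s_iu)$ either vanishes almost everywhere or is a positive multiple of a member of $\cala$.

{\bf Proof: } The experiment $\{\bigotimes_iP_{y_i+s_iu}:u\in\bbr^d\}$ has Hellinger transforms $\prod_iH^{s_i^\al}=H$, so it is equivalent to $\cale$. Its likelihood is $L'_u=\prod_iL_{y_i+s_iu}(\omega_i)$. Let $N$ be the event that $L'$ is not a positive multiple of a member of $\cala$. Then $N$ has probability $0$ under every parameter value. Therefore $\int_N\int L'_u\,du\,d\mu^{\otimes n}=0$. Since $P_0^{\otimes n}\ll\mu^{\otimes n}$, we have $\int L'_u\,du=0$ on $N$, almost surely under $P_0^{\otimes n}$.\halmos

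Fix $1\le p<q$, and put $\|g\|=\int(1+|u|^q)|g(u)|\,du$. For upper semicontinuous $g\ge0$ with $0<\|g\|<\infty$, let $T_q(g)$ be the unique minimum point of $\ell_q*g$. It depends continuously on $g$ in the norm $\|\cdot\|$. We study the two properties
$$
g(T_q(g))\;\ge\;\esssup g\;; \leqno{(M)}
$$
$$
T_q(g)\mbox{ is a minimum point of }\ell_p*g\;. \leqno{(C)}
$$
Both are invariant under translations, dilations, reflection and multiplication by constants. For $f\in\cald$ with $0<\|f\|<\infty$, let $\calm(f)$ be the set of all pointwise products
$$
g(u)\;=\;c\,\prod_{i=1}^nf(y_i+s_iu)\;,\qquad n\ge1\;,\quad c>0\;,\quad y_i\in\bbr^d\;,\quad s_i>0\;,
$$
which have positive integral. In the norm $\|\cdot\|$, such a product depends continuously on the $y_i$ and $s_i$.

\head{2.4 Lemma} Assume $(H3)$. If $\pi$ has property $(M)$ almost surely, then for almost every realization $f$ of $\pi$, all members of $\calm(f)$ have property $(M)$. The same holds for $(C)$.

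{\bf Proof: } Give $\{f\in\cald:\|f\|<\infty\}$ the topology generated by $\|\cdot\|$ and by the maps $f\to\esssup_Of$, where $O$ is $\bbr^d$ or an open box with rational corners. These maps are Borel on $L^1$, and the topology has a countable base. So almost every realization $f$ lies in the support of the law of $\pi$.

Fix such an $f$ and $g=\prod_if(y_i+s_i\,\cdot)\in\calm(f)$. After a dilation we may assume $\sum s_i^\al=1$. By 2.3 there are $s_{ik}\to s_i$ and $f_{ik}\to f$ such that $g_k=\prod_if_{ik}(y_i+s_{ik}\,\cdot)$ has the property in question. (For $(M)$, note that the pointwise product is upper semicontinuous, and so dominates the version used in $\cald$.) The $f_{ik}$ are uniformly bounded, hence $\|g_k-g\|\to0$ and $T_q(g_k)\to T_q(g)$. Thus $(C)$ passes to the limit. Convergence of the suprema over boxes gives $\limsup f_{ik}(x_k)\le f(x)$ whenever $x_k\to x$. So in case $(M)$,
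$$
g(T_q(g))\;\ge\;\limsup_k g_k(T_q(g_k))\;\ge\;\limsup_k\,\esssup g_k\;\ge\;\esssup g\;. \eqno{\Box}
$$

\section*{3~ A characterization of normal and uniform densities}

From section 2 we keep only the definitions of $(M)$, $(C)$ and $\calm(f)$.

\head{3.1 Theorem} Let $d=1$, $f\in\cald$ and $0<\|f\|<\infty$. Suppose that all members of $\calm(f)$ have property $(M)$, or that all have property $(C)$. Then $f$ is a multiple of a normal density or of the indicator function of an interval.

The proof occupies this section. We normalize $f\le1$, and put $\psi=\log f$ and $\calm=\calm(f)$. The first lemma says that no member of $\calm$ has two dominating peaks of almost equal height.

\head{3.2 Lemma} There are $0<\eta<\frac14$ and $0<N<\infty$ with the following property. Put $U_j=(j-\eta,j+\eta)$ and $F=\bbr\setminus(U_0\cup U_1)$. If $g\in\calm$ is continuous and positive at $0$ and at $1$, then $K=\log g$ satisfies
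\begin{equation}\label{peaks}
(N+1)\,\min\{K(0),K(1)\}\;\le\;\sup_FK\;+\;N\,\sup_\bbr K\;.
\end{equation}

{\bf Proof: } 1)~ Take a continuity point $y$ of $f$ with $f(y)>0$. Put $\phi(v)=2f(y+Sv)/f(y)$, with $S$ so large that $\phi(v)\le\frac12$ for $|v|\ge\frac12$. Choose $N$ with $\phi\le2^N$, and $\eta$ so small that $\phi\ge1$ on $(-\eta,\eta)$.

Consider the law with masses $\frac13$ at $0$ and $\frac23$ at $1$. Its $\ell_r$--risk has the unique minimum point $t_r=(1+2^{-1/(r-1)})^{-1}$, with $t_1=1$. We have $\frac12<t_q<t_p\le1$. Let $G_n\ge0$ be any sequence such that the masses of $G_n$ on $U_0$ and $U_1$ are bounded away from $0$ and have ratio $\frac12$, and $\|G_n1_F\|\to0$. The normalized risks of $G_n$ are convex, and on $[-1,2]$ they are within $O(\eta)+o(1)$ of those of the two-point law. So we can decrease $\eta$ to achieve, for every such sequence and all large $n$,
\begin{equation}\label{fail}
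T_q(G_n)\in F\;,\qquad\mbox{and $G_n$ does not have property $(C)$.}
\end{equation}
By symmetry, the same holds with $U_0$ and $U_1$ interchanged.

2)~ Suppose that (\ref{peaks}) fails for $g$. Multiplying $g$ by a constant, we can arrange that $g(0)>1$, $g(1)>1$ and $ba^N<1$, where $a=\sup g$ and $b=\sup_Fg$. For some $\delta>0$ and all $n$,
$$
\delta\;\le\;\int_{U_j}g^n\;\le\;a^n\;,\qquad\qquad\|g^n1_F\|\;\le\;\|g\|\,b^{n-1}\;.
$$
Assume that $\int_{U_0}g^n\ge\int_{U_1}g^n$; otherwise interchange $0$ and $1$ in what follows. Consider the members
$$
G_{k,t}(u)\;=\;g(u)^n\;\phi(u-1)^k\;\phi(t(u-1))\;,\qquad k=0,1,\ldots\;,\quad0\le t\le1\;,
$$
of $\calm$. On $U_1$ we have $G_{k,t}\ge g^n$. The ratio $\int_{U_0}G_{k,t}/\int_{U_1}G_{k,t}$ is continuous in $t$, and it has the same value at $(k,1)$ as at $(k+1,0)$. It is at least $1$ at $(0,0)$, and at most $2^{-k}a^n/\delta$ at $(k,0)$. Hence it equals $\frac12$ at some $(k,t)$ with $2^k\le2a^n/\delta$. Call the corresponding function $G_n$.

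We have $G_n\le(4a^n/\delta)^Ng^n$. Since $ba^N<1$, both $\|G_n1_F\|$ and $\sup_FG_n$ tend to $0$, whereas $\esssup G_n\ge1$. By (\ref{fail}), $G_n$ has neither $(M)$ nor $(C)$ for large $n$. This is a contradiction.\halmos

We now pass from products to averages. Let $\calk$ be the convex cone of finite sums
\begin{equation}\label{cone}
K(u)\;=\;\sum_j\int\psi(y+s_ju)\,\rho_j(y)\,dy\;,
\end{equation}
where $s_j>0$ and the $\rho_j\ge0$ are non-zero smooth functions with compact support. The cone is invariant under $K\to K(y+s\,\cdot)$ for $s>0$. Its members take values in $[-\infty,0]$, are upper semicontinuous by Fatou's lemma, and tend to $-\infty$ at infinity. So their upper level sets are compact. Call a closed set $A\supset\{0,1\}$ {\em admissible} if
\begin{equation}\label{adm}
(N+1)\,\min\{K(0),K(1)\}\;\le\;\sup_{F\cap A}K\;+\;N\,\sup_AK
\end{equation}
for all $K\in\calk$ which are finite at $0$ and $1$. Here $\sup\emptyset=-\infty$.

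\head{3.3 Lemma} a)~ $\bbr$ is admissible.

b)~ Let $A\supset\{0,1\}$ be closed. Suppose that for every $u\notin A$ some $W_u\in\calk$ is finite at $0$ and $1$ and equals $-\infty$ near $u$. Then $A$ is admissible.

c)~ Let $A$ be admissible, and let $K_1\in\calk$ attain a finite maximum over $A$ at both $0$ and $1$. Then the set of maximum points of $K_1$ in $A$ is admissible.

{\bf Proof: } a)~ We may assume $\sum\int\rho_j=1$. Then $K(u)=E\,\psi(Y+Su)$ for a bounded pair $(Y,S)$, where $Y$ has a density given $S$. Take independent copies, and put $K_n=\frac1n\sum_{i\le n}\psi(Y_i+S_i\,\cdot)$. Since $K(0)$ and $K(1)$ are finite, $f$ is almost surely positive and continuous at all $Y_i$ and $Y_i+S_i$. So $K_n$ satisfies (\ref{peaks}). By the strong law, $K_n(j)\to K(j)$ for $j=0,1$.

For the suprema we use Wald's argument [W~49]. Let $C$ be closed and $c>\sup_CK$. By monotone convergence, every point of $C\cup\{\infty\}$ has a neighbourhood $O$ with $E\sup_O\psi(Y+S\,\cdot)<c$. Finitely many of these cover $C$. The strong law gives
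\begin{equation}\label{wald}
\limsup_n\,\sup_CK_n\;\le\;\sup_CK\qquad\mbox{almost surely.}
\end{equation}
Apply this to $C=F$ and $C=\bbr$.

b)~ Fix $K$, a large $c$ and a small $\delta$. Let $O$ be the open $\delta$--neighbourhood of $A$. A finite sum $W$ of functions $W_u$ equals $-\infty$ on the compact set $\{K\ge-c\}\setminus O$. Apply a) to $K+\vep W\le K$, and let $\vep\downarrow0$. This gives (\ref{adm}) with $O$ in place of $A$, and with each supremum replaced by its maximum with $-c$. Let $c\uparrow\infty$ and $\delta\downarrow0$, using compactness of the upper level sets.

c)~ Inequality (\ref{adm}) is unchanged when a constant is added to $K$. Apply it to $K+\la(K_1-\max_AK_1)$, and let $\la\uparrow\infty$, again using compactness.\halmos

Let $I$ be the open set of points near which $\psi$ is integrable. It contains every continuity point of $f$ at which $f>0$. So $I\ne\emptyset$, and $f=0$ almost everywhere outside $I$.

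\head{3.4 Lemma} $I$ is an interval, and $\psi$ is monotone or concave on $I$.

{\bf Proof: } 1)~ Define
$$
D\;=\;\{\,u:\;y_0+u(y_1-y_0)\in I\;\mbox{ for all $y_0<y_1$ in $I$}\,\}\;.
$$
Let $u\notin D$, and take $y_0<y_1$ in $I$ with $y_0+u(y_1-y_0)\notin I$. Small translations of this pair show that points near $u$ are not in $D$, so $D$ is closed. In (\ref{cone}) take one term, with $s=y_1-y_0$ and with $\rho$ positive at $y_0$ and supported close to $y_0$. The result is finite at $0$ and $1$, and equals $-\infty$ near $u$. By 3.3~b), $D$ is admissible. Since $\calk$ has members which are finite at $0$ and $1$, it follows that $D\ne\{0,1\}$.

Suppose that $I$ is not an interval. Then some component of $I$ has a finite right endpoint, and some component has a finite left endpoint. Taking $y_0,y_1$ close to these gives $D\subset[0,1]$. So there is $u\in D\cap(0,1)$. This implies that $\bar I$ has no gaps, that is, $I$ is dense in its convex hull. For $z$ in this hull, the sets $\{s>0:z-us\in I\}$ and $\{s>0:z+(1-u)s\in I\}$ are open and dense near $0$. They intersect, and $u\in D$ gives $z\in I$. So $I$ is an interval after all.

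After reflecting $f$ if necessary, we have $D=\bbr$, $[0,\infty)$ or $[0,1]$, according as $I$ is the line, a half-line or bounded.

2)~ From now on suppose that the distribution $\psi$ on $I$ is neither monotone nor concave. Consider the functions
\begin{equation}\label{Psi}
\Psi(t)\;=\;\int\psi(y+t)\,\rho(y)\,dy\;,\qquad\mbox{$\rho$ a smooth probability density with compact support in $I$.}
\end{equation}
They are smooth near $0$. Each of $\Psi'(0)>0$, $\Psi'(0)<0$ and $\Psi''(0)>0$ occurs for some $\rho$. As $s\downarrow0$, locally uniformly in $u$,
$$
\frac{\Psi(su)-\Psi(0)}{s}\;\to\;\Psi'(0)\,u\;,\qquad\frac{\Psi(su)-\Psi(0)-s\Psi'(0)u}{s^2}\;\to\;\frac12\Psi''(0)\,u^2\;.
$$
So on any compact set, and up to an additive constant, members of $\calk$ approximate first every linear function and then every convex parabola. If $D$ is unbounded, these approximants are smooth on a neighbourhood of $D$.

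3)~ We show that there is an admissible subset of $[0,1]$. By 1) we may assume that $D$ is unbounded. It suffices to find $K_1\in\calk$, finite on $D$, with more than one maximum point in $D$. Indeed, an increasing affine change of variable then moves the smallest and the largest of these points to $0$ and $1$, and 3.3~c) applies with $A=D$.

Suppose that all these maximum points are unique. By 2), take $K\in\calk$ within $\frac1{10}$ of $c+(u-1)^2$ on $[0,2]$. There are $b_1\in(\frac12,1)$ and $b_2\in(1,\frac32)$ with $K'(b_1)<0<K'(b_2)$, and we have $K(b_1)<K(2)$. If $D=[0,\infty)$, the maximum point of $K(b_1+\cdot)$ in $D$ is therefore positive. If $D=\bbr$, the maximum point of $K$ is larger than $b_1$ or smaller than $b_2$. These two cases are symmetric, and we assume the first. So in all cases $K(b_1+\cdot)$ has a positive maximum point in $D$.

By Sard's theorem, $K$ has a regular value below $K(0)$ on $(0,\infty)$. Let $b_0$ be the last point where this value is taken. Then $K'(b_0)<0$, and the maximum point of $K(b_0+\cdot)$ in $D$ is $\le0$. The functions
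$$
(1-t)\,K(b_0+\cdot)\;+\;t\,K(b_1+\cdot)\;,\qquad0\le t\le1\;,
$$
belong to $\calk$ and decrease strictly on a common interval $[0,\delta]$. Their maximum points in $D$ are unique, hence continuous in $t$. They pass from a value $\le0$ to a positive value without entering $(0,\delta]$, which is impossible.

4)~ Let $A\subset[0,1]$ be admissible. By 2), take $K\in\calk$ within $\vep$ of $c+u(u-1)$ on $[0,1]$. Then (\ref{adm}) gives $\eta(1-\eta)\le2(N+1)\vep$, which is false for small $\vep$. Thus $\psi$ is monotone or concave as a distribution on $I$. By our choice of the version of $f$, it is so as a function.\halmos

\head{3.5 Lemma} If $f$ is monotone on $I$, then it is constant on $I$.

{\bf Proof: } Let $f$ be nonincreasing. Then the left endpoint $a$ of $I$ is finite.

In case $(C)$, put $t=T_q(f)$, $v_0=t-a$ and $k(v)=f(t+v)-f(t-v)$. We have $k\le0$ on $(0,v_0)$ and $k\ge0$ on $(v_0,\infty)$. The first order conditions are $\int_0^\infty v^{r-1}k(v)\,dv=0$ for $r=p,q$. Hence the nonnegative function $v^{p-1}(v^{q-p}-v_0^{q-p})\,k(v)$ has integral $0$. So $f$ is symmetric about $t$, and thus constant on $I$.

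In case $(M)$, suppose that $f$ is not constant. Take $c$ strictly between two values of $f$ on $I$, and put $z=\sup\{u:f(u)>c\}\in I$. For $a<y\le z$ consider $g_y(u)=f(u)f(u-y+a)$, which vanishes to the left of $y$. We have $T_q(g_z)>z$, and so $T_q(g_y)>z$ for some $y<z$. Then
$$
g_y(T_q(g_y))\;\le\;c\,f(a+)\;<\;f(y+)\,f(a+)\;=\;\esssup g_y\;,
$$
which contradicts $(M)$.\halmos

The next lemma holds in every dimension, and will be used again in section 4.

\head{3.6 Lemma} Let $f$ be log-concave. Suppose that the gradients of $\psi$ at its points of differentiability generate $\bbr^d$ as a convex cone. If all $g\in\calm(f)$ have property $(M)$, then so have all integrable functions $g(u)e^{\la^\top u}$ with $g\in\calm(f)$ and $\la\in\bbr^d$. The same holds for $(C)$.

{\bf Proof: } Write $\la=\sum_js_j\nabla\psi(y_j)$ with $s_j>0$. By concavity,
$$
g_n(u)\;=\;g(u)\,\prod_j\Big(\frac{f(y_j+s_ju/n)}{f(y_j)}\Big)^n\quad\mbox{increases to}\quad g_\infty(u)=g(u)\,e^{\la^\top u}\;.
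$$
An integrable log-concave function has exponential tails, so $\|g_n-g_\infty\|\to0$. Hence $(C)$ passes to the limit. So does $(M)$, because $g_\infty$ is upper semicontinuous and $g_\infty(T_q(g_n))\ge\esssup g_n$.\halmos

\head{3.7 Proof of theorem 3.1} By 3.4 and 3.5 we may assume that $\psi$ is concave and not monotone on $I$. Then 3.6 applies. We show that $\Psi'''(0)=0$ for every $\Psi$ in (\ref{Psi}). If $\Psi''(0)=0$, this follows from $\Psi''\le0$. So let $\sigma^2=-\Psi''(0)>0$, and put $\kappa=\Psi'''(0)/(6\sigma^2)$.

1)~ Let $Q$ be the quantile function of $\rho$. For $0<\tau<1$ and large $n$, put $y_i=Q(\frac{i-\tau}{n})$ and $s=(n\sigma^2)^{-1/2}$. Define a concave function $\Gamma$ and a remainder $R$ by
$$
\Gamma(u)\;=\;\sum_{i=1}^n\big[\psi(y_i+su)-\psi(y_i)\big]-ns\Psi'(0)\,u\;=\;-\frac{u^2}{2}+R(u)\;.
$$
All estimates below are uniform in $\tau$ and in $\la\in[0,1]$, as $s\to0$. Let $\psi'$ denote the right derivative. For small $|t|$, the function $w\to\psi'(Q(w)+t)$ is monotone and uniformly bounded, with integral $\Psi'(t)$. Hence $|\sum_i\psi'(y_i+t)-n\Psi'(t)|\le C$. Put $l=\log(1/s)$. For $|u|\le l$ we obtain
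\begin{equation}\label{rem}
R(0)=0\;,\qquad|R'(u)|\le Cs(1+u^2)\;,\qquad\int_0^1R(u)\,d\tau\;=\;\kappa su^3+O(s^2u^4)\;.
\end{equation}
The last formula holds because the average of $\sum_i\psi(y_i+su)$ over $\tau$ is exactly $n\Psi(su)$.

2)~ By concavity, $\Gamma(u)+\la u\le-l|u|/4$ for $|u|\ge l$. So $g_\la(u)=e^{\Gamma(u)+\la u-\la^2/2}$ is integrable, and it has the property in question by 3.6. Put $R_l=R\,1_{[-l,l]}$. As a function of $v$,
$$
g_\la(\la+v)\;=\;e^{-v^2/2}\big(1+R_l(\la+v)\big)+O(s^2)\qquad\mbox{in the norm }\|\cdot\|\;.
$$
Fix $r\in\{p,q\}$, and put $j(v)=\sgn(v)|v|^{r-1}$ and $m_r=\int|v|^re^{-v^2/2}dv$. The minimum point of $\ell_r*g_\la$ is unique, also for $r=1$; denote it by $T_r(g_\la)=\la+x$. Then $x\to0$, and $\int j(v-x)\,g_\la(\la+v)\,dv=0$. We have $\int j(v-x)e^{-v^2/2}dv=-m_rx+O(x^2)$. With (\ref{rem}) this gives first $x=O(s)$, and then
$$
x\;=\;\frac1{m_r}\int j(v)\,e^{-v^2/2}\,R_l(\la+v)\,dv\;+\;o(s)\;.
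$$
Average over $\tau$, and use $m_{r+2}=(r+1)m_r$:
\begin{equation}\label{pearson}
\int_0^1T_r(g_\la)\,d\tau\;=\;\la+\kappa s\,(3\la^2+r+1)+o(s)\;.
\end{equation}

3)~ In case $(C)$, (\ref{pearson}) gives $\kappa(q-p)=0$. In case $(M)$, $T_q(g_\la)$ is a maximum point of $\Gamma(u)+\la u$. It is therefore a subgradient at $\la$ of the convex function $\Gamma^*(\la)=\max_u(\Gamma(u)+\la u)$. Since $T_q(g_\la)=\la+O(s)$, (\ref{rem}) gives $\Gamma^*(\la)=\frac12\la^2+R(\la)+O(s^2)$. Hence
$$
\int_0^1\!\!\int_0^1T_q(g_\la)\,d\la\,d\tau\;=\;\int_0^1\big[\Gamma^*(1)-\Gamma^*(0)\big]\,d\tau\;=\;\tfrac12+\kappa s+O(s^2)\;.
$$
By (\ref{pearson}) the left hand side is $\frac12+\kappa s(q+2)+o(s)$. Again $\kappa=0$.

4)~ Thus $\psi'''=0$ on $I$ in the sense of distributions, and $\psi$ is a strictly concave parabola on $I$. If $I\ne\bbr$, then $f(u)e^{\la u}$ is strictly monotone on $I$ for a suitable $\la$. This function does not have $(M)$, since $T_q$ lies in $I$. It does not have $(C)$, by the argument in 3.5. This contradicts 3.6, and so $I=\bbr$.\halmos

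\section*{4~ A result in several dimensions}

We use two classical results. The first concerns a positive density $f$ on $\bbr^d$ such that $\Lambda=\{\la:\int f(u)e^{\la^\top u}du<\infty\}$ is open. Then the mean of the normalized tilt $f(u)e^{\la^\top u}$ is a smooth diffeomorphism from $\Lambda$ onto $\bbr^d$, with positive definite derivative [B~78, chapters 8--9]. The second is the theorem of J\"orgens, Calabi and Pogorelov [P~72]: a smooth convex function on $\bbr^d$ whose Hessian has constant positive determinant is a quadratic polynomial.

\head{4.1 Theorem} Let $d\ge1$ and $q=2$. Let $f\in\cald$ have $\|f\|<\infty$ and a locally bounded logarithm. If all members of $\calm(f)$ have property $(M)$, then $f$ is a multiple of a normal density.

{\bf Proof: } Define $\psi$, $\calk$ and $\Psi$ as in (\ref{cone}) and (\ref{Psi}), with $I=\bbr^d$. All members of $\calk$ are now smooth. Since $\psi$ is locally bounded and continuous almost everywhere, the argument for (\ref{wald}) applies on compact sets to infima as well. So the approximations $K_n$ in 3.3~a) converge to $K$ locally uniformly.

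1)~ We show that every critical point of a function $K_0\in\calk$ is a global maximum point. Suppose that $\nabla K_0(0)=0$ and $K_0(0)<\max K_0$. We normalize $K_0$ so that $\sum\int\rho_j=1$. Take any $\Psi$ and a regular value $c<\max\Psi$. The set $O=\{\Psi>c\}$ is bounded, open and non-empty. For $x\in\partial O$ and $0\le t\le1$, the function
$$
K_{t,x}\;=\;(1-t)\,K_0+t\,\Psi(x+\cdot)
$$
is not maximal at $0$: for $t>0$ its gradient at $0$ does not vanish. By compactness there are $\delta>0$ and a ball $B$ around $0$ with $\sup_BK_{t,x}\ge K_{t,x}(0)+3\delta$ for all these $(t,x)$.

Choose $g_0,g_1\in\calm(f)$, each a product of $n$ factors, such that $\frac1n\log g_0$ is within $\delta$ of $K_0$ on $B$, and $\frac1n\log g_1$ is within $\delta$ of $\Psi$ on $B+\bar O$. By (\ref{wald}) we can also achieve $\sup_{O^c}g_1<\esssup g_1$. For $x\in\bar O$ and $0\le\tau\le1$, let $g_{\tau,x}$ be the product whose parameters $(y_i,s_i)$ interpolate linearly between those of $g_0$ and those of $g_1(x+\cdot)$. Consider
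$$
G_{k,\tau,x}\;=\;g_0^{\,m-k-1}\;\;g_1(x+\cdot)^k\;\;g_{\tau,x}\;,\qquad k=0,\ldots,m-1\;.
$$
On $B$, $\frac1{mn}\log G_{k,\tau,x}$ is within $\delta+O(1/m)$ of $K_{k/m,x}$. So for large $m$ and all $x\in\partial O$ we have $G_{k,\tau,x}(0)<\esssup G_{k,\tau,x}$. By $(M)$, the mean $T_2(G_{k,\tau,x})$ is then different from $0$.

As $k+\tau$ runs from $0$ to $m$, the maps $x\to T_2(G_{k,\tau,x})$ thus form a homotopy on $\bar O$ without zeros on $\partial O$. It starts at a non-zero constant, which has Brouwer degree $0$. It ends at $x\to T_2(g_1^m)-x$. By $(M)$ we have $T_2(g_1^m)\in O$, so this map has degree $(-1)^d$. This is a contradiction.

2)~ We show that $\psi$ is concave. Take any $\Psi$. For small $\la$, the function $\Psi(u)-\la^\top u$ has an interior maximum on a large ball. So the range of $\nabla\Psi$ contains a neighbourhood of $0$, and there are $x$ and $w>0$ with $\nabla\Psi(0)+w\nabla\Psi(x)=0$. For every $s>0$, the function $\Psi+\frac ws\Psi(x+s\,\cdot)\in\calk$ has a critical point at $0$. By 1), $\nabla^2\Psi(0)+ws\nabla^2\Psi(x)$ is negative semidefinite. Let $s\downarrow0$. Since $\rho$ was arbitrary, $\psi$ is concave.

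3)~ The gradients of $\psi$ do not lie in a half-space through $0$, because $\psi$ tends to $-\infty$ in every direction. So 3.6 applies. The set $\Lambda$ is open, since integrable log-concave functions have exponential tails. For $x\in\bbr^d$ let $\la(x)$ be the tilt with mean $x$. By $(M)$, $x$ maximizes $\psi(u)+\la(x)^\top u$. Hence $\nabla\psi(x)=-\la(x)$ almost everywhere. It follows that $\psi$ is smooth and that $A=-\nabla^2\psi$ is positive definite.

By 3.6, for every $n$ the mean of $\exp\{n(\psi(u)+\la(x)^\top u)\}$ is its unique maximum point $x$. On the other hand, substitute $u=x+v/\sqrt n$ and expand to third order. With $(A^{jk})=A(x)^{-1}$, Laplace's method gives for the $i$-th coordinate of this mean
$$
x_i+\frac1{2n}\sum_{j,k,l}A^{il}A^{jk}\,\partial_{jkl}\psi(x)+o(\tfrac1n)\;=\;x_i-\frac1{2n}\sum_lA^{il}\,\partial_l\log\det A(x)+o(\tfrac1n)\;.
$$
So $\det A$ is constant. By the theorem of J\"orgens, Calabi and Pogorelov, $\psi$ is quadratic.\halmos

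\section*{5~ Proofs of the results in section 1}

\head{5.1 Proof of proposition 1.1} Write ${\bf u}=(u_1,\ldots,u_k)$, and let $H^\vth_n({\bf u})\to H^\vth({\bf u})$ be the Hellinger transforms. The limits are continuous, so $\cale^\vth$ is continuous in total variation.

1)~ Fix $\vth$ and $m$, and put $a_n=\delta_{mn}/\delta_n$. Then $H_{mn}({\bf u})=H_n(a_n{\bf u})^m$. If $a_n\to0$ along a subsequence, this gives $H\equiv1$. If $a_n\to\infty$, the same follows from $H_n({\bf u})^m=H_{mn}({\bf u}/a_n)$. Both are excluded, so $H({\bf u})=H(b_m{\bf u})^m$ for some $b_m\in(0,\infty)$. In particular $h(b_mu)=h(u)/m$, with $h$ defined as in section 2.

Now $h$ is continuous and vanishes only at $0$. Iteration shows that an identity $h(b\,\cdot)=c\,h$ forces $b-1$ and $c-1$ to have the same sign. Hence $b_m$ is strictly decreasing in $m$, and $b_{mm'}=b_mb_{m'}$. So $b_m=m^{-1/\al}$ for some $\al>0$, which is $(H2)$.

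2)~ Adding $v$ to all components of ${\bf u}$, we have $H_n^\vth({\bf u}+v)=H_n^{\vth+\delta_nv}({\bf u})$. By bounded convergence and continuity of translation in $L^1$, the right hand side converges to $H^\vth({\bf u})$ in $L^1_{\rm loc}(d\vth)$. So $H^\vth({\bf u}+v)=H^\vth({\bf u})$ for almost all $\vth$. Use countably many ${\bf u}$, $v$ and exponents $z_j$, and conclude by continuity.\halmos

\head{5.2 Proof of theorem 1.3} 1)~ Assume i). By 2.2, the minimum of $\ell_q*\pi$ is almost surely attained at a maximum point of $\pi$. This is $(M)$. Assume ii) instead. Then
\begin{equation}\label{sum}
\calr(\ell_p+\ell_q)\;\le\;\calr(\ell_p)+\calr(\ell_q)\;.
\end{equation}
By 2.2, this forces $\min(\ell_p*\pi+\ell_q*\pi)=\min(\ell_p*\pi)+\min(\ell_q*\pi)$ almost surely. This is $(C)$.

In both cases, 2.4 and 3.1 show that $\pi$ is almost surely a normal or a uniform density. The product of a normal and a uniform density is of neither type. So by 2.3 with $n=2$, only one type has positive probability.

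2)~ Let $\pi$ be normal with covariance $J^{-1}$. By 2.1~b), $\Delta=JX$ has law ${\cal N}(0,J)$ given $J$. For almost all $u$ we have $Z(u)=C\exp\{u^\top\Delta-\frac12u^\top Ju\}$ with a random constant $C$. Both sides are continuous in probability, so this holds for every $u$, and $C=1$. Similarly, if $\pi$ is uniform on $[X-V,X+V]$, then $X$ is uniform on $[-V,V]$ given $V$, and $Z(u)=1_{\{|u-X|\le V\}}$. This proves iv).

3)~ Assume iv). Then $X$ is an MLE. By Anderson's lemma [A~55], $X$ minimizes $\ell*\pi$ for every bowl-shaped $\ell$. By 2.1~b) and 2.2, $X$ is efficient for all these losses. So i), ii) and iii) hold. Finally, iii) implies ii).\halmos

\head{5.3 Proof of theorem 1.5 a)} If an MLE is efficient for squared loss, we argue as in steps 1) and 2) of 5.2, with 4.1 in place of 3.1. So $\cale$ is mixed normal. Step 3) of 5.2 also holds in every dimension.

It remains to consider an estimator which is efficient for all bowl-shaped losses. Apply the argument following (\ref{sum}) to $\ell_2$ and $1_{\{|x|>r\}}$, for rational $r>0$. It shows that almost surely, among all balls of radius $r$, the one centred at $X$ has maximal posterior mass. Let $r\downarrow0$. Then $\pi(X)\ge\pi(y)$ for every continuity point $y$ of $\pi$. So $X$ is an MLE, and it is efficient for squared loss.\halmos

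\head{5.4 Proof of theorems 1.4 and 1.5 b)} In a Gaussian or exponential shift, $X$ is sufficient, and $X-u$ has a fixed Lebesgue density under $P_u$. In such an experiment, the error law of every regular estimator has the law of $X-u$ as a convolution factor. This is Boll's theorem, see [L~72]. Conversely, assume a convolution theorem with optimal law $\nu_0$.

1)~ We show that $\bar\pi$ is not random. A vague limit of probabilities of the form $\nu_0*\nu$ is again of this form, with $\nu$ of mass at most $1$; to see this, pass to a vaguely convergent subsequence of the second factors. Let $A$ be a Borel set of densities with $P_0(\bar\pi\in A)>0$. For every $a\in\bbr^d$, the estimator $X+a1_{\{\bar\pi\notin A\}}$ is regular. Letting $|a|\to\infty$, we see that $\nu_0$ is a factor of the law of $X$ given $\{\bar\pi\in A\}$.

Now let $A$ shrink to a point $f$ in the $L^1$--support of the law of $\bar\pi$. By 2.1~b) we obtain $f(-x)\,dx=\nu_0*\nu_f$ for some probability $\nu_f$. Hence the characteristic functions satisfy $|\hat\pi|\le|\hat\nu_0|$ almost surely. On the other hand, apply 2.2 to the losses $1-\cos(\xi^\top x-\theta)$, and optimize in $\theta$. This gives $|\hat\nu_0(\xi)|\le E_0|\hat\pi(\xi)|$. So almost surely $|\hat\pi|=|\hat\nu_0|$. Then $|\hat\nu_{\bar\pi}|=1$ near the origin, and $\nu_{\bar\pi}$ is a point mass. Since $\bar\pi$ is centred, it is almost surely equal to a fixed density $f$.

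2)~ Apply 2.3 to the set of translates of $f$, with $s_i=n^{-1/\al}$, and use Fubini's theorem. For almost all $(x_1,\ldots,x_n)$ there are $c\ge0$ and $z$ such that
\begin{equation}\label{prod}
\prod_{i=1}^nf(u+x_i)\;=\;c\,f(n^{1/\al}u+z)\qquad\mbox{for almost all }u\;.
\end{equation}
Let $(x_1,\ldots,x_n)\to0$. By H\"older's inequality, the $n$-th root of the left hand side converges to $f$ in $L^1$. So $f^{1/n}$ is integrable, $c$ has a positive limit, and $z$ remains bounded. We obtain $f^n=c_nf(n^{1/\al}\cdot+z_n)$.

Translate $f$ and multiply it by a constant, so that $z_2=0$ and $c_2=1$. Comparison of $(f^2)^n$ with $(f^n)^2$ then gives $c_n=1$ and $z_n=0$. Thus $\psi=\log f$ satisfies $\psi(s\,\cdot)=s^\al\psi$ almost everywhere, whenever $s^\al$ is rational. For $c>0$, equation (\ref{prod}) becomes
\begin{equation}\label{mean}
\frac1n\sum_{i=1}^n\psi(u+x_i)\;=\;\psi(u+z')+c'\qquad\mbox{for almost all }u\;.
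\end{equation}

3)~ Let $d=1$. The function $\psi(u)/|u|^\al$ is invariant under a dense group of dilations. Hence $\psi(u)=-a_\pm|u|^\al$ almost everywhere on $\{\pm u>0\}$, where $a_\pm\in(0,\infty]$ are not both infinite. Use (\ref{mean}) with $n=2$ and $x_1<x_2$.

If $a_-=\infty$, comparison of supports gives $z'=x_1$. Then $\psi(u+x_2)-\psi(u+x_1)$ is constant for $u>-x_1$, and so $\al=1$. The case $a_+=\infty$ is symmetric. If both $a_\pm$ are finite and $\psi$ is not analytic at $0$, then the left hand side of (\ref{mean}) has two singular points and the right hand side has only one. So $\psi$ is analytic. Since $\al\le2$, this means $\al=2$ and $a_+=a_-$. Thus $f$ is one-sided exponential or normal. As in step 2) of 5.2, $\cale$ is an exponential or a Gaussian shift.

4)~ Let $d\ge1$, and assume $(H3)$ and $(H4)$. In (\ref{mean}) take the $x_i$ independent with a smooth, compactly supported density. As in the proof of 4.1, the left hand side converges locally uniformly to a smooth function, and it is bounded above uniformly in $n$. Comparing essential suprema shows that $c'$ remains bounded. Then $z'$ remains bounded, since $\psi\to-\infty$ at infinity. So $\psi$ agrees almost everywhere with a smooth function. A smooth function which is homogeneous of degree $\al\le2$ and tends to $-\infty$ is a negative definite quadratic form. Hence $\cale$ is a Gaussian shift.\halmos

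\head{5.5 Proof of corollary 1.6} a)~ By 5.2, inequality (\ref{sum}) is false. So $\gamma=\calr(\ell_p+\ell_q)-\calr(\ell_p)-\calr(\ell_q)$ is positive. We use the asymptotic minimax theorem ([L~72], [S~85a, corollary 62.6]). For a continuous loss $\ell\ge0$ which tends to $\infty$ at infinity, it bounds the $\liminf$ of the maximal risks over $|u|\le C$ from below by the minimax risk over $|u|\le C$ in the limit experiment. By the proof of 2.2, the latter tends to $\calr(\ell)$ as $C\uparrow\infty$. With $\ell=\ell_p+\ell_q$ we obtain $r_p+r_q\ge\calr(\ell_p+\ell_q)$.

b)~ By 2.1~b), the unique maximum point $\hat u$ has constant risk. By 1.3 it is not efficient for $\ell_q$. Fatou's lemma gives $r_q\ge E_0|\hat u|^q>\calr(\ell_q)$.\halmos

\vskip0.8cm
{\Large\bf References}

\small

[A 55]\quad Anderson, T.: The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. Proc.\ Amer.\ Math.\ Soc.\ {\bf 6}, 170--176 (1955).

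[B 78]\quad Barndorff-Nielsen, O.: Information and exponential families in statistical theory. Wiley 1978.

[D 10]\quad Dachian, S.: On limiting likelihood ratio processes of some change-point type statistical models. J.\ Statist.\ Plann.\ Inference {\bf 140}, 2682--2692 (2010), arXiv:0907.0440.

[DKKN 18]\quad Dachian, S., Kordzakhia, N., Kutoyants, Yu., Novikov, A.: Estimation of cusp location of stochastic processes: a survey. Stat.\ Inference Stoch.\ Process.\ {\bf 21}, 345--362 (2018), arXiv:1711.03740.

[DN 11]\quad Dachian, S., Negri, I.: On compound Poisson processes arising in change-point type statistical models as limiting likelihood ratios. Stat.\ Inference Stoch.\ Process.\ {\bf 14}, 255--271 (2011), arXiv:1007.2758.

[F 62]\quad Ferguson, T.: Location and scale parameters in exponential families of distributions. Ann.\ Math.\ Statist.\ {\bf 33}, 986--1001 (1962).

[GGS 95]\quad Ghosal, S., Ghosh, J., Samanta, T.: On convergence of posterior distributions. Ann.\ Statist.\ {\bf 23}, 2145--2152 (1995).

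[GS 51]\quad Girshick, M., Savage, L.: Bayes and minimax estimates for quadratic loss functions. Proc.\ 2nd Berkeley Symposium, 53--73. Univ.\ California Press 1951.

[GKN 18]\quad Gushchin, A., Kordzakhia, N., Novikov, A.: Translation invariant statistical experiments with independent increments. Stat.\ Inference Stoch.\ Process.\ {\bf 21}, 363--383 (2018).

[H 70]\quad H\'ajek, J.: A characterization of limiting distributions of regular estimates. Z.\ Wahrscheinlichkeitstheorie verw.\ Geb.\ {\bf 14}, 323--330 (1970).

[H 72]\quad H\'ajek, J.: Local asymptotic minimax and admissibility in estimation. Proc.\ 6th Berkeley Symposium, Vol.\ I, 175--194. Univ.\ California Press 1972.

[Ha 42]\quad Haldane, J.: The mode and median of a nearly normal distribution with given cumulants. Biometrika {\bf 32}, 294--299 (1942).

[HK 10]\quad H\"opfner, R., Kutoyants, Yu.: Estimating discontinuous periodic signals in a time inhomogeneous diffusion. Stat.\ Inference Stoch.\ Process.\ {\bf 13}, 193--230 (2010).

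[IH 81]\quad Ibragimov, I., Khasminskii, R.: Statistical estimation. Springer 1981.

[Ja 86]\quad Janssen, A.: Limits of translation invariant experiments. J.\ Multivariate Anal.\ {\bf 20}, 129--142 (1986).

[J 82]\quad Jeganathan, P.: On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. Sankhy\=a A {\bf 44}, 173--212 (1982).

[KM 06]\quad Kokonendji, C., Masmoudi, A.: A characterization of Poisson--Gaussian families by generalized variance. Bernoulli {\bf 12}, 371--379 (2006).

[KKNH 17]\quad Kordzakhia, N., Kutoyants, Yu., Novikov, A., Hin, L.-Y.: On a representation of fractional Brownian motion and the limit distributions of statistics arising in cusp statistical models. arXiv:1705.01287 (2017).

[L 72]\quad Le Cam, L.: Limits of experiments. Proc.\ 6th Berkeley Symposium, Vol.\ I, 245--261. Univ.\ California Press 1972.

[L 73]\quad Le Cam, L.: Sur les contraintes impos\'ees par les passages \`a la limite usuels en statistique. Proc.\ 39th Session of the International Statistical Institute, Vienna 1973.

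[LMP 18]\quad Letac, G., Mattner, L., Piccioni, M.: The median of an exponential family and the normal law. Statist.\ Probab.\ Lett.\ {\bf 133}, 38--41 (2018), arXiv:1708.03789.

[P 72]\quad Pogorelov, A.: On the improper convex affine hyperspheres. Geom.\ Dedicata {\bf 1}, 33--46 (1972).

[RS 95]\quad Rubin, H., Song, K.: Exact computation of the asymptotic efficiency of maximum likelihood estimators of a discontinuous signal in a Gaussian white noise. Ann.\ Statist.\ {\bf 23}, 732--739 (1995).

[R 78]\quad Rukhin, A.: Universal Bayes estimators. Ann.\ Statist.\ {\bf 6}, 1345--1351 (1978).

[S 85a]\quad Strasser, H.: Mathematical theory of statistics. de Gruyter 1985.

[S 85b]\quad Strasser, H.: Scale invariance of statistical experiments. Probab.\ Math.\ Statist.\ {\bf 5}, 1--20 (1985).

[W 49]\quad Wald, A.: Note on the consistency of the maximum likelihood estimate. Ann.\ Math.\ Statist.\ {\bf 20}, 595--601 (1949).

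\end{document}
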